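\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Vlasov-Poisson system in convex domains]{A short proof of global existence for the Vlasov-Poisson system in convex bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Hwang, Jung and Vel\'azquez on global classical solutions of the Vlasov-Poisson system in a convex bounded domain, with specular reflection and a Dirichlet condition for the potential. The velocities are bounded by means of one Morawetz functional, centered at a moving particle, to which every reflection contributes with a favorable sign.
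\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded convex domain with $C^4$ boundary and outward unit normal $n=n_x$. We study the problem
\begin{gather}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0\quad\text{in }[0,\infty)\times\Omega\times\R^3,\label{vlasov}\\
E=\nabla_x\phi,\qquad\Delta\phi=\rho=\int_{\R^3}f\,dv,\qquad\phi|_{\partial\Omega}=0,\label{poisson}\\
f(0,x,v)=f_0(x,v),\label{initial}\\
f(t,x,v)=f(t,x,v^*)\quad\text{for }x\in\partial\Omega,\label{specular}
\end{gather}
where $v^*=v-2(v\cdot n_x)n_x$. It describes electrons with distribution $f\ge0$ inside a grounded reflecting wall. Our aim is to prove global classical solvability using only the maximum principle, Hopf's lemma, Schauder estimates and basic facts on ordinary differential equations.

In the whole space, global existence for large data is due to Pfaffelmoser \cite{Pf}, whose argument was simplified by Schaeffer \cite{Sc}, and to Lions and Perthame \cite{LP}. A boundary brings a further difficulty. Derivatives of $f$ may become singular \cite{G1} along characteristics that approach the singular set
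\[
\Gamma=\{(x,v):x\in\partial\Omega,\ v\cdot n_x=0\}.
\]
The half-space was treated in \cite{G2,HV1}, convex domains with a Neumann condition in \cite{HV2}, and problem \eqref{vlasov}--\eqref{specular} by Hwang, Jung and Vel\'azquez \cite{HJV}. Cesbron and Iacobelli \cite{CI} gave a proof without boundary coordinates for uniformly convex domains.

These proofs have two parts: a Velocity Lemma, which keeps the particles away from $\Gamma$, and a bound for the largest velocity $Q(t)$. In \cite{HV2,HJV,CI} the bound comes from Pfaffelmoser's method, adapted to reflected trajectories. The shortest route known to us is the recent one of Wu \cite{Wu2}, which extends a whole-space estimate of Wang \cite{Wa}. It deduces $\rho\in L^2_{t,x}$, and from this a bound for $Q$, from a boundary version of Serre's compensated integrability theorem \cite{Se}. That theorem rests in turn on optimal transport.

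We replace both methods by one integration by parts. Let $d$ be a smoothed distance to $\partial\Omega$, and let $X(t),Y(t)$ be two particle paths. The derivative of
\begin{equation}\label{idea}
|Y(t)-X(t)|+d(X(t))+d(Y(t))
\end{equation}
cannot jump downward when either particle is reflected. We average this derivative over $Y$, weighted by kinetic energy, and obtain
\[
\int_0^T\!\!\int_\Omega\frac{\rho(t,y)^{7/3}}{|y-X(t)|}\,dy\,dt\le C_TQ^2 .
\]
H\"older's inequality then gives $\int_0^T|E(t,X(t))|\,dt\le C_TQ^{6/7}$, which bounds $Q$. No subdivision of time, classification of particles or count of reflections enters this estimate.

The multiplier $x/|x|$ is Morawetz's \cite{Mo}. Kinetic versions appear in \cite{LP2,Pe}, and two-particle versions in \cite{Moi}. Virial estimates relative to a moving point charge are used in \cite{MMP,DMS}. The multiplier $v\cdot\nabla d$ is familiar from kinetic trace theory, and radial velocity weights are also used in \cite{Wu2}. What appears to be new is the combination \eqref{idea}, centered at an arbitrary characteristic, and its use to bound the velocities.

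The rest of the proof follows known lines in shortened form. The Velocity Lemma goes back to Guo \cite{G1,G2}, and our Lyapunov function is that of \cite{HJV}, written without coordinates. The two boundary estimates for $\phi$ that make up most of \cite{HJV} follow here from one log-Lipschitz bound, based on classical estimates for the Green function (cf.\ \cite{GW}, and \cite{Wu1} for their use in a related model). The logarithmic Gronwall argument for the iteration is the classical one from the whole space \cite{Ba}.

Section 2 states the theorem. Section 3 treats the characteristics and the linear problem, and Section 4 constructs local solutions. Section 5 bounds $Q(t)$ and completes the proof.

\section{Main Result}

We write $\Pi_T=[0,T]\times\Ob\times\R^3$. H\"older spaces are taken jointly in all variables and up to the boundary. A subscript $0$ indicates compact support, which may meet the boundary. Let $\rho_0$ and $E_0$ be the density and field of $f_0$. We make two assumptions.

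\medskip
1. \textbf{Compatibility conditions.} With $h_0=v\cdot\nabla_xf_0+E_0\cdot\nabla_vf_0$,
\begin{equation}\label{compat}
f_0(x,v)=f_0(x,v^*),\qquad h_0(x,v)=h_0(x,v^*)\qquad\text{for }x\in\partial\Omega .
\end{equation}
Both identities are necessary for a solution in $C^1(\Pi_T)$ to exist. Indeed $h_0=-\partial_tf|_{t=0}$, so they are \eqref{specular} and its time derivative at $t=0$.

\begin{rem}
In \cite{HJV} the second identity is written in normal components, as
\[
v^\perp\bigl[\nabla_x^\perp f_0(x,v^*)+\nabla_x^\perp f_0(x,v)\bigr]+2E_0^\perp\nabla_v^\perp f_0(x,v)=0 .
\]
This is what \eqref{compat} gives where the boundary is flat. In general the left side has the further term $(\partial_{v_\parallel}v^*)\cdot\nabla_vf_0(x,v^*)$, where $\partial_{v_\parallel}$ differentiates in $x$ along the tangential part of $v$. The condition in \cite{HJV} must be read with this term, because data violating \eqref{compat} have no solution of the regularity asserted there. Thus \eqref{compat} excludes no datum for which that conclusion can hold.
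\end{rem}

2. \textbf{Flatness condition.} For some $\delta_0>0$,
\begin{equation}\label{flat}
f_0\ \text{is constant on}\ \{\dist((x,v),\Gamma)\le\delta_0\}.
\end{equation}
Since $\Gamma$ is unbounded, the constant is zero when $f_0$ has compact support.

\medskip
The size of the velocities is measured by
\[
Q(t)=1+\sup\{|v|:(x,v)\in\supp f(s),\ 0\le s\le t\}.
\]

\begin{thm}\label{main}
Let $0<\mu<1$, and let $f_0\in C_0^{1,\mu}(\Ob\times\R^3)$ be nonnegative and satisfy \eqref{compat} and \eqref{flat}. Then \eqref{vlasov}--\eqref{specular} has a global solution such that, for all $T>0$ and $0<\lambda<\mu$,
\[
f\in C_0^{1,\mu}(\Pi_T),\qquad\phi\in C([0,T];C^{3,\lambda}(\Ob))\cap C^1([0,T];C^{2,\lambda}(\Ob)).
\]
It is the only solution with $f\in C_0^1(\Pi_T)$. Moreover $Q(t)\le C(1+t)^7$, where $C$ depends only on $\Omega$ and $f_0$.
\end{thm}

This contains the regularity $f\in C^{1;1,\lambda}_{t;(x,v)}$, $\phi\in C^{1;3,\lambda}_{t;x}$ and the uniqueness stated in \cite[Theorem 2.2]{HJV}. Uniform convexity is not assumed. Until the final proof we suppose that $m=\iint f_0>0$.

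The distance to $\partial\Omega$ is concave in $\Omega$, and is $C^4$ near $\partial\Omega$. Set $d=\chi(\dist(\cdot,\partial\Omega))$, where $\chi$ is smooth, concave, nondecreasing, equal to the identity near $0$, and constant beyond a small value. Then $d\in C^3(\Ob)$ is comparable to the distance, and
\begin{equation}\label{d}
\nabla^2d\le0,\qquad|\nabla d|\le1,\qquad\nabla d=-n\ \text{on }\partial\Omega .
\end{equation}

\section{Velocity Lemma and Linear Problem}

Let $\Delta^{-1}g=-\int_\Omega G(\cdot,y)g(y)\,dy$ be the solution operator of the Dirichlet problem. For $0<\gamma<1$ and $k=0,1$ we have the Schauder estimates \cite[Chapter 6 and \S8.11]{GT}
\begin{equation}\label{schauder}
\|\Delta^{-1}g\|_{C^{k+2,\gamma}}\le C\|g\|_{C^{k,\gamma}},\qquad\|\Delta^{-1}\dv h\|_{C^{1,\gamma}}\le C\|h\|_{C^{0,\gamma}} .
\end{equation}
Their local version, rescaled, says the following. If $x\in\Ob$, $r\le\operatorname{diam}\Omega$, and $u$ is harmonic in $\Omega\cap B_r(x)$ and vanishes on $\partial\Omega\cap B_r(x)$, then $r|\nabla u(x)|+r^2|\nabla^2u(x)|\le C\sup|u|$.

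The Green function is symmetric and $0\le G\le(4\pi|x-y|)^{-1}$. Apply the local estimate with $r=|x-y|/2$, first to $G(\cdot,y)$ and then to $\nabla_yG(\cdot,y)$. This gives
\begin{equation}\label{green}
|\nabla_{x,y}G|\le C|x-y|^{-2},\qquad|\nabla_x\nabla_{x,y}G|\le C|x-y|^{-3}.
\end{equation}
In particular
\begin{equation}\label{Einfty}
\|\nabla\Delta^{-1}g\|_\infty\le C_\Omega\|g\|_\infty .
\end{equation}

We call a pair $(\rho,j)$ \emph{admissible} if it is Lipschitz on $[0,T]\times\Ob$ and
\[
\rho\ge0,\qquad\rho(0)=\rho_0,\qquad\int_\Omega\rho(t)\,dx=m,\qquad\partial_t\rho+\dv j=0 .
\]
In this section we fix such a pair and put $\phi=\Delta^{-1}\rho$ and $E=\nabla\phi$. Constants may depend on $\Omega$, $T$, $f_0$ and an upper bound $K$ for $\rho+|j|$. They do \emph{not} depend on the Lipschitz constant of the pair. Let $\omega(r)=r(1+|\log r|)$, which is an increasing function.

\begin{lem}\label{potential}
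The field $E$ belongs to $C^{1,\mu}([0,T]\times\Ob)$, and
\begin{gather}
|E(t,x)-E(t,x')|+|\partial_t\phi(t,x)-\partial_t\phi(t,x')|\le C\omega(|x-x'|),\label{loglip}\\
\|\nabla_xE(t)\|_\infty\le C\log(e+\|\nabla_x\rho(t)\|_\infty),\label{log}\\
C^{-1}d\le-\phi\le Cd.\label{hopf}
\end{gather}
\end{lem}

\begin{proof}
We have $\nabla_xE=\nabla^2\Delta^{-1}\rho$ and $\partial_t\phi=-\Delta^{-1}\dv j$. A Lipschitz function of $(t,x)$ is bounded in $C^{0,\mu}(\Ob)$, and is $\mu$-H\"older in $t$ with values in $C^{0,1-\mu}(\Ob)$. By \eqref{schauder}, $\nabla_xE$ and $\partial_tE$ are therefore $\mu$-H\"older in $x$ and in $t$.

Next, since $G$ vanishes on the boundary,
\[
E=-\int_\Omega\nabla_xG\,\rho\,dy,\qquad\partial_t\phi=-\int_\Omega\nabla_yG\cdot j\,dy .
\]
Let $r=|x-x'|$. By \eqref{green}, the region $|y-x|\le2r$ contributes at most $Cr$ to the left side of \eqref{loglip}. By the mean value theorem on $[x,x']$, the rest contributes at most $Cr\int_{\Omega\setminus B_{2r}(x)}|x-y|^{-3}dy\le C\omega(r)$.

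For \eqref{log}, fix a ball $B\subset\Omega$, and let $b\in B$ and $0<s\le1$. Expand $E$ on the segment from $x$ to $x+s(b-x)$. Using \eqref{loglip}, and \eqref{schauder} with $\gamma=1/2$, we get
\[
|\nabla_xE(t,x)(b-x)|\le C\omega(s)/s+Cs^{1/2}(1+\|\nabla_x\rho(t)\|_\infty).
\]
Take $s=(e+\|\nabla_x\rho(t)\|_\infty)^{-2}$ and let $b$ range over $B$.

The upper bound in \eqref{hopf} follows from \eqref{Einfty}. For the lower bound, choose $\eta=\eta(\Omega,m,K)>0$ so that $\{d<\eta\}$ has volume at most $m/(2K)$. Then $\{d\ge\eta\}$ carries at least half of the mass. By Hopf's lemma, $G(x,y)/d(x)$ extends to a positive lower semicontinuous function on the compact set $\Ob\times\{d\ge\eta\}$. If $c>0$ is its minimum, then $-\phi\ge cmd/2$.
\end{proof}

A \emph{characteristic} is a curve $(X,V)$ in $\Ob\times\R^3$ that solves $\dot X=V$, $\dot V=E(t,X)$, with $V$ replaced by $V^*$ whenever $X\in\partial\Omega$. For $x\in\partial\Omega$, the points $(t,x,v)$ and $(t,x,v^*)$ lie on the same characteristic. Reflections preserve the speed, so
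\begin{equation}\label{speed}
\bigl||V(t)|-|V(s)|\bigr|\le\int_s^t|E(\sigma,X(\sigma))|\,d\sigma\qquad(s\le t).
\end{equation}
The function $\beta(x,v)=d(x)+(v\cdot\nabla d(x))^2$ vanishes exactly on $\Gamma$.

\begin{lem}[Velocity Lemma]\label{velocity}
Given $R,\delta>0$, there are constants $\delta'>0$ and $N$ with the following property. The characteristic through any point of $\Pi_T$ with $|v|\le R$ and $\beta\ge\delta$ exists on $[0,T]$, satisfies $\beta(X,V)\ge\delta'$, and has at most $N$ reflections.
\end{lem}

\begin{proof}
By \eqref{Einfty} and \eqref{speed}, $|V|\le C$ as long as the curve exists. Set
\[
\alpha=\tfrac12(V\cdot\nabla d(X))^2-\phi(t,X)-d(X)\,\nabla^2d(X)(V,V).
\]
This is continuous across reflections, and is comparable to $\beta(X,V)$ by \eqref{d} and \eqref{hopf}. Between reflections,
\[
\dot\alpha=-\partial_t\phi-V\cdot\bigl[E-(E\cdot\nabla d)\nabla d\bigr]-d\,\bigl[\nabla^3d(V,V,V)+2\nabla^2d(V,E)\bigr].
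\]
Both $\partial_t\phi$ and $E-(E\cdot\nabla d)\nabla d$ vanish on $\partial\Omega$, because $\phi$ does. By \eqref{loglip} they are $O(\omega(d))$. Hence $|\dot\alpha|\le C\omega(\alpha)$, and $1+|\log\alpha|$ changes by at most a factor $e^{CT}$. This gives $\beta\ge\delta'$.

Just after a reflection, $d(X(t))$ has derivative at least $\sqrt{\delta'}$, and its second derivative is bounded until the next one. So successive reflections are at least $\sqrt{\delta'}/C$ apart in time. The curve can neither reach $\Gamma$ nor accumulate reflections, and therefore exists on $[0,T]$.
\end{proof}

\begin{thm}\label{linear}
Let $f_0$ be as in Theorem \ref{main}. The linear problem \eqref{vlasov}, \eqref{initial}, \eqref{specular} with field $E$ has a solution $f\in C_0^{1,\mu}(\Pi_T)$. It is constant along characteristics, vanishes near $[0,T]\times\Gamma$, and satisfies
\begin{equation}\label{gradient}
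\|\nabla_{x,v}f(t)\|_\infty\le C\exp\int_0^t\|\nabla_xE(s)\|_\infty\,ds .
\end{equation}
If $\tilde f\in C_0^1(\Pi_T)$ solves the same problem with a continuous field $\tilde E$, then
\begin{equation}\label{stability}
\|f(t)-\tilde f(t)\|_\infty\le\|\nabla_v\tilde f\|_\infty\int_0^t\|E(s)-\tilde E(s)\|_\infty\,ds .
\end{equation}
\end{thm}

\begin{proof}
Put $f=0$ on $[0,T]\times\Gamma$. Elsewhere put $f=f_0(X(0),V(0))$, where $(X,V)$ is the characteristic through the given point. This is unambiguous by \eqref{compat}, and \eqref{specular} holds. By \eqref{flat}, $\beta$ has a positive lower bound on $\supp f_0$. So by Lemma \ref{velocity}, the characteristics on which $f\ne0$ satisfy $|V|\le C$ and $\beta\ge\delta'$, and have at most $N$ reflections. In particular $f$ has compact support and vanishes near $[0,T]\times\Gamma$.

\emph{Regularity.} Extend $E$ and $f_0$ to compactly supported $C^{1,\mu}$ functions on $\R^4$ and $\R^6$. The vector field
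\[
L=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v
\]
has a locally $C^{1,\mu}$ flow on $\R^7$. Let $g_0$ solve $Lg_0=0$ in $\R^7$ with initial value $f_0$. Where $v\cdot n\neq0$, $L$ is transversal to $\Sigma=\R\times\partial\Omega\times\R^3$. By the inverse function theorem, $C^{1,\mu}$ data on $\Sigma$ near such a point determine a $C^{1,\mu}$ solution of $Lg=0$ near any compact integral arc starting from that point.

Take a characteristic avoiding $\Gamma$, and cut it at its reflections into closed arcs $\gamma_0,\gamma_1,\dots$. Reflections at times $0$ and $T$ are counted, so the first or last arc may be a point. We show by induction that, in a neighborhood of $\gamma_k$ in $\Pi_T$, $f$ agrees with a $C^{1,\mu}$ solution $g_k$ of $Lg_k=0$. This is clear for $k=0$. Let $\gamma_{k+1}$ start at $p\in\Sigma$, and define $g_{k+1}$ by the following data on $\Sigma$ near $p$:
\[
g_{k+1}(t,x,v)=\begin{cases}g_k(t,x,v^*),&t\ge0,\\ g_0(t,x,v),&t<0.\end{cases}
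\]
The second line matters only if $p$ lies at time $0$, and then $k=0$. In that case \eqref{compat} says exactly that the two expressions, and their time derivatives, agree at $t=0$. So the data are $C^{1,\mu}$ in every case.

Now follow the integral curve of $L$ backward from a point of $\Pi_T$ near $\gamma_{k+1}$. By transversality, it stays over $\Omega$ until it meets $\Sigma$ near $p$. If this happens at a time $t\ge0$, it is a reflection, and the first line gives the value of $f$. Otherwise the characteristic reaches time $0$ unreflected, and the second line does. Thus $f=g_{k+1}$ near $\gamma_{k+1}$. It follows that $f\in C_0^{1,\mu}(\Pi_T)$ and $Lf=0$.

\emph{Estimates.} For \eqref{gradient} it suffices to follow the characteristics on which $f\ne0$. Along an arc, the linearized flow shows that $|\nabla_{x,v}f|$ grows by at most the factor $\exp\int(1+\|\nabla_xE\|_\infty)\,ds$. At a reflection, note that $|\partial_tf|\le C|\nabla_{x,v}f|$ by the equation. Differentiating \eqref{specular} along $\Sigma$ therefore bounds all derivatives of $f$ tangent to $\Sigma$ at $(t,x,v)$ by $C|\nabla_{x,v}f(t,x,v^*)|$. The equation expresses $(v\cdot n)\,n\cdot\nabla_xf$ in terms of these, and $|v\cdot n|\ge\sqrt{\delta'}$. So each of the at most $N$ reflections costs a fixed factor, which proves \eqref{gradient}.

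Finally, along a characteristic of $E$, the function $\tilde f-f$ is continuous, vanishes at time $0$, and has derivative $(E-\tilde E)\cdot\nabla_v\tilde f$. This gives \eqref{stability}.
\end{proof}

\section{Iteration for the nonlinear problem}

If $f\in C_0^1(\Pi_T)$ is a nonnegative solution of \eqref{vlasov}, \eqref{initial}, \eqref{specular}, then its moments $\rho=\int f\,dv$ and $j=\int vf\,dv$ form an admissible pair. Indeed, integrating \eqref{vlasov} in $v$ gives the continuity equation, and \eqref{specular} gives $j\cdot n=0$, so that the mass is conserved.

Consequently a nonnegative $C_0^1$ solution of the nonlinear problem coincides with the function that Theorem \ref{linear} assigns to its own moments; use \eqref{stability} with $\tilde E=E$. It therefore has all the properties listed there.

\subsection{Local existence and uniqueness}

\begin{prop}\label{local}
Let $f_0$ be as in Theorem \ref{main}, with $|v|\le R$ on its support. Then \eqref{vlasov}--\eqref{specular} has a nonnegative solution $f\in C_0^{1,\mu}(\Pi_\tau)$, where $\tau>0$ depends only on $\Omega$, $R$ and $\|f_0\|_\infty$. On any interval $[0,T]$, a nonnegative solution in $C_0^1(\Pi_T)$ is the only solution in that space.
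\end{prop}

\begin{proof}
Let $K_0=\frac{4\pi}3(2R)^3\|f_0\|_\infty$ and $\tau=R/(C_\Omega K_0)$. Start from $f^0=f_0$ and the admissible pair $(\rho^0,j^0)=(\rho_0,0)$. For $k\ge1$, let $f^k$ be given on $[0,\tau]$ by Theorem \ref{linear} with the field $E^{k-1}=\nabla\Delta^{-1}\rho^{k-1}$, and let $(\rho^k,j^k)$ be its moments.

If $\rho^{k-1}\le K_0$, then \eqref{Einfty} and \eqref{speed} give $|v|\le2R$ on $\supp f^k$. Hence $\rho^k\le K_0$ and $|j^k|\le2RK_0$. By induction, the constants of Section 3 are independent of $k$.

Put $\ell_k(t)=\log(e+\|\nabla_{x,v}f^k(t)\|_\infty)$. By \eqref{gradient} and \eqref{log},
\[
\ell_0\le C,\qquad\ell_k(t)\le C+C\int_0^t\ell_{k-1}(s)\,ds ,
\]
so $\ell_k(t)\le Ce^{Ct}$ for all $k$. Using the equation to bound $\partial_tf^k$, we see that the $f^k$ are uniformly Lipschitz on $\Pi_\tau$. Now \eqref{stability} and \eqref{Einfty} give
\[
\|f^{k+1}(t)-f^k(t)\|_\infty\le C\int_0^t\|f^k(s)-f^{k-1}(s)\|_\infty\,ds .
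\]
Thus $f^k$ converges uniformly, and $(\rho^k,j^k)$ converges uniformly to an admissible pair $(\rho,j)$. Let $f\in C_0^{1,\mu}(\Pi_\tau)$ be given by Theorem \ref{linear} for this pair. By \eqref{stability} with $\tilde f=f^k$, we have $f^k\to f$. Hence $\int f\,dv=\rho$, and $f$ solves the nonlinear problem.

If $f\ge0$ and $\tilde f$ are two solutions in $C_0^1(\Pi_T)$, then \eqref{stability} and \eqref{Einfty} give $\|f(t)-\tilde f(t)\|_\infty\le C\int_0^t\|f(s)-\tilde f(s)\|_\infty\,ds$. So $f=\tilde f$.
\end{proof}

\subsection{Energy estimates}

From now on $f\in C_0^{1,\mu}(\Pi_T)$ is a nonnegative solution of \eqref{vlasov}--\eqref{specular}, with $f_0$ as in Theorem \ref{main}. Constants depend \emph{only on $\Omega$ and $f_0$}. For any $C^1$ function $\Psi(t,x,v)$, integration by parts gives
\begin{equation}\label{ibp}
\frac d{dt}\iint\Psi f\,dx\,dv=\iint(L\Psi)f\,dx\,dv-\int_{\partial\Omega}\int_{\R^3}\Psi f\,(v\cdot n)\,dv\,dS .
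\end{equation}

\begin{prop}\label{energy}
For $0\le t\le T$,
\[
\iint|v|^2f\,dx\,dv+\int_\Omega\rho|E|\,dx\le C .
\]
\end{prop}

\begin{proof}
Take $\Psi=|v|^2$ in \eqref{ibp}. The boundary term vanishes by \eqref{specular}, so
\[
\frac d{dt}\iint|v|^2f=2\int E\cdot j=2\int\phi\,\partial_t\rho=-\frac d{dt}\int|E|^2 .
\]
This bounds the first term. Optimizing $\rho\le C\|f_0\|_\infty r^3+r^{-2}\int|v|^2f\,dv$ in $r$ gives $\rho^{5/3}\le C\int|v|^2f\,dv$, so $\|\rho\|_{5/3}\le C$. Since $|x|^{-2}\in L^{5/4}_{\rm loc}(\R^3)$, \eqref{green} and Young's convolution inequality give $\int\rho|E|\le C\|\rho\|_{5/3}^2\le C$.
\end{proof}

\section{Global bound for $Q(t)$}

We need a variant of the interpolation just used, in which only the velocity transverse to a given direction is measured.

\begin{lem}\label{interp}
Let $0\le g\le M$ on $\R^3$, and let $\theta,b\in\R^3$ with $|\theta|=1$. Then, with an absolute constant $C$,
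\[
\Bigl(\int g\,dw\Bigr)^{7/3}\le CM^{4/3}\int|w|^2\,|\theta\times(w-b)|^2g\,dw .
\]
\end{lem}

\begin{proof}
Call the last integral $I$. For $r>0$ let $S=\{w:|w|\,|\theta\times(w-b)|\le r^2\}$. The set $S\setminus B_r(0)$ meets the plane $w\cdot\theta=s$ within a disc of radius $r^2/\max(r,|s|)$. Therefore
\[
|S|\le\frac{4\pi}3r^3+\pi r^4\int_\R\frac{ds}{\max(r,|s|)^2}=\frac{16\pi}3r^3 .
\]
Thus $\int g\le CMr^3+r^{-4}I$, and we optimize in $r$.
\end{proof}

Write $Q=Q(T)$. Fix a characteristic $(X,V)$ on which $f>0$. It has finitely many reflections, and $|V|\le Q$. Set
\[
A=\int_0^T|E(t,X(t))|\,dt<\infty,\qquad J(t)=\int_\Omega\frac{\rho(t,y)^{7/3}}{|y-X(t)|}\,dy .
\]

\begin{lem}\label{morawetz}
We have $\displaystyle\int_0^TJ(t)\,dt\le C\bigl((1+T)Q^2+A\bigr)$.
\end{lem}

\begin{proof}
Denote the phase variables by $(y,w)$, and put $z=y-X(t)$ and $u=w-V(t)$. For $\varepsilon>0$ let $\psi(z)=(\varepsilon^2+|z|^2)^{1/2}$. Then
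\[
|\nabla\psi|\le1,\qquad\nabla^2\psi(z)(u,u)\ge|z\times u|^2/\psi(z)^3 .
\]
Define
\begin{gather*}
a(t,y,w)=\nabla\psi(z)\cdot u+\nabla d(X)\cdot V+\nabla d(y)\cdot w,\\
H(t)=\iint|w|^2a\,f(t,y,w)\,dy\,dw .
\end{gather*}
On the support of $f$ we have $|a|\le4Q$, so $|H|\le CQ$ by Proposition \ref{energy}. We examine the three ways in which $H$ changes.

\emph{Reflections of $X$.} Here $V$ jumps by $-2(V\cdot n)n$, where $V\cdot n>0$ just before the reflection. Since $\nabla d(X)=-n$, the function $a$ jumps by
\[
2(V\cdot n)(1+n\cdot\nabla\psi)\ge0 .
\]
So all jumps of $H$ are nonnegative. Between these times we apply \eqref{ibp} with $\Psi=|w|^2a$.

\emph{The boundary term.} For $y\in\partial\Omega$,
\[
a(t,y,w)-a(t,y,w^*)=-2(w\cdot n)(1-n\cdot\nabla\psi),
\]
while $|w|^2f$ is invariant under $w\mapsto w^*$. Hence
\[
-\int|w|^2a\,f\,(w\cdot n)\,dw=\int|w|^2(w\cdot n)^2(1-n\cdot\nabla\psi)f\,dw\ge0 .
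\]

\emph{The interior term.} We compute
\begin{align*}
La={}&\nabla^2\psi(z)(u,u)+\nabla^2d(X)(V,V)+\nabla^2d(y)(w,w)\\
&+(\nabla d(X)-\nabla\psi)\cdot E(t,X)+(\nabla d(y)+\nabla\psi)\cdot E(t,y),
\end{align*}
and $L|w|^2=2w\cdot E(t,y)$. So, on the support of $f$,
\[
L(|w|^2a)\ge|w|^2\frac{|z\times u|^2}{\psi^3}-C|w|^2\bigl(Q^2+|E(t,X)|\bigr)-CQ^2|E(t,y)| .
\]

By Proposition \ref{energy} we conclude that, between the reflections of $X$,
\[
H'(t)\ge\iint|w|^2\frac{|z\times u|^2}{\psi^3}f\,dy\,dw-C\bigl(Q^2+|E(t,X)|\bigr).
\]
Integrate over $[0,T]$, using the sign of the jumps and $|H|\le CQ$, and let $\varepsilon\downarrow0$. Monotone convergence gives
\[
\int_0^T\!\!\int_\Omega\frac1{|z|}\int|w|^2\Bigl|\frac z{|z|}\times(w-V)\Bigr|^2f\,dw\,dy\,dt\le C(Q+TQ^2+A).
\]
By Lemma \ref{interp} with $M=\|f_0\|_\infty$, the innermost integral is at least $\rho(t,y)^{7/3}/C$. Since $Q\ge1$, the lemma follows.
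\end{proof}

\begin{thm}\label{Qbound}
We have $Q(T)\le C(1+T)^7$.
\end{thm}

\begin{proof}
By \eqref{green} and H\"older's inequality,
\[
|E(t,X)|\le C\int_\Omega\frac{\rho(t,y)}{|y-X|^2}\,dy\le CJ(t)^{3/7}\Bigl(\int_\Omega\frac{dy}{|y-X|^{11/4}}\Bigr)^{4/7}\le CJ(t)^{3/7},
\]
because $11/4<3$. H\"older's inequality in time, Lemma \ref{morawetz} and Young's inequality now give
\[
A\le CT^{4/7}\bigl((1+T)Q^2+A\bigr)^{3/7}\le C(1+T)Q^{6/7}+\tfrac12A .
\]
So $A\le C(1+T)Q^{6/7}$ for every characteristic on which $f>0$. By \eqref{speed},
\[
Q\le Q(0)+C(1+T)Q^{6/7}.
\]
As $Q\ge1$, this yields $Q^{1/7}\le C(1+T)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $f_0=0$, then $f=0$ is a solution. It is the only one, because \eqref{ibp} with $\Psi=f$ shows that $\iint f^2$ is conserved for any $C_0^1$ solution.

Otherwise fix $T>0$, and let $R=C(1+T)^7$ be the bound of Theorem \ref{Qbound}. Let $\tau$ be the time that Proposition \ref{local} assigns to $R$ and $\|f_0\|_\infty$. Suppose that a nonnegative $C_0^{1,\mu}$ solution has been constructed on $[0,t_1]$ with $t_1<T$. Then $f(t_1)$ has the same supremum as $f_0$, is supported in $|v|\le R$, and vanishes near $\Gamma$. It also satisfies \eqref{compat}, by \eqref{specular} and its time derivative at $t_1$.

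Proposition \ref{local} therefore continues the solution to $[0,t_1+\tau]$. The two pieces join in $C^{1,\mu}$, since the equation determines $\partial_tf$ at $t_1$. Starting from $t_1=0$, we pass $T$ in finitely many steps. Uniqueness is part of Proposition \ref{local}. As $T$ is arbitrary, the solution is global, and the bound for $Q$ is Theorem \ref{Qbound}.

Finally $\rho\in C^{1,\mu}([0,T]\times\Ob)$. For $\lambda<\mu$, interpolation gives
\[
\rho\in C([0,T];C^{1,\lambda}(\Ob))\cap C^1([0,T];C^{0,\lambda}(\Ob)),
\]
and \eqref{schauder} gives the stated regularity of $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} J. Batt, \emph{Global symmetric solutions of the initial value problem of stellar dynamics}, J. Differential Equations 25 (1977), 342--364.

\bibitem{CI} L. Cesbron and M. Iacobelli, \emph{Global well-posedness of Vlasov-Poisson-type systems in bounded domains}, Anal. PDE 16 (2023), 2465--2494.

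\bibitem{DMS} L. Desvillettes, E. Miot and C. Saffirio, \emph{Polynomial propagation of moments and global existence for a Vlasov-Poisson system with a point charge}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 373--400.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem{G2} Y. Guo, \emph{Regularity for the Vlasov equations in a half space}, Indiana Univ. Math. J. 43 (1994), 255--320.

\bibitem{G1} Y. Guo, \emph{Singular solutions of the Vlasov-Maxwell system on a half line}, Arch. Ration. Mech. Anal. 131 (1995), 241--304.

\bibitem{HJV} H. J. Hwang, J. Jung and J. J. L. Vel\'azquez, \emph{On global existence of classical solutions for the Vlasov-Poisson system in convex bounded domains}, arXiv:1101.5472.

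\bibitem{HV1} H. J. Hwang and J. J. L. Vel\'azquez, \emph{On global existence for the Vlasov-Poisson system in a half space}, J. Differential Equations 247 (2009), 1915--1948.

\bibitem{HV2} H. J. Hwang and J. J. L. Vel\'azquez, \emph{Global existence for the Vlasov-Poisson system in bounded domains}, Arch. Ration. Mech. Anal. 195 (2010), 763--796.

\bibitem{LP} P.-L. Lions and B. Perthame, \emph{Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system}, Invent. Math. 105 (1991), 415--430.

\bibitem{LP2} P.-L. Lions and B. Perthame, \emph{Lemmes de moments, de moyenne et de dispersion}, C. R. Acad. Sci. Paris S\'er. I 314 (1992), 801--806.

\bibitem{MMP} C. Marchioro, E. Miot and M. Pulvirenti, \emph{The Cauchy problem for the 3-D Vlasov-Poisson system with point charges}, Arch. Ration. Mech. Anal. 201 (2011), 1--26.

\bibitem{Moi} N. Moini, \emph{Kinetic interaction Morawetz and concentration estimates}, arXiv:2109.05004.

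\bibitem{Mo} C. S. Morawetz, \emph{Time decay for the nonlinear Klein-Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{Pe} B. Perthame, \emph{Time decay, propagation of low moments and dispersive effects for kinetic equations}, Comm. Partial Differential Equations 21 (1996), 659--686.

\bibitem{Pf} K. Pfaffelmoser, \emph{Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data}, J. Differential Equations 95 (1992), 281--303.

\bibitem{Sc} J. Schaeffer, \emph{Global existence of smooth solutions to the Vlasov-Poisson system in three dimensions}, Comm. Partial Differential Equations 16 (1991), 1313--1335.

\bibitem{Se} D. Serre, \emph{Compensated integrability. Applications to the Vlasov-Poisson equation and other models of mathematical physics}, J. Math. Pures Appl. 127 (2019), 67--88.

\bibitem{Wa} Z. Wang, \emph{A critical density estimate for the Vlasov-Poisson system: energy conservation and moment propagation}, arXiv:2607.26840.

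\bibitem{Wu1} J. Wu, \emph{The plasma-charge model: boundary effects and global well-posedness}, arXiv:2604.11371.

\bibitem{Wu2} J. Wu, \emph{Moment propagation for the Vlasov-Poisson system with gyroscopic forces, velocity diffusion, and specular reflection}, arXiv:2610.21745.

\end{thebibliography}

\end{document}
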